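\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Ocl}{\mathcal{O}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[Random $p$-adic hypersurfaces of prime degree]{The probability that a \texorpdfstring{$p$}{p}-adic random hypersurface of prime degree has no zero-cycle of degree one}
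\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the hypersurface defined by a Haar random form of prime degree $d$ in $m$ variables over the integers of a local field.
We give a closed formula for the probability that it has no zero-cycle of degree one.
The formula is a rational function of the size $q$ of the residue field, and it holds for every $m$ and every non-archimedean local field.
It contains the known densities for quadrics, plane cubics and cubic hypersurfaces, and the probability that a random \'etale algebra of prime degree is a field.
We also prove that for $2\le m\le d^2$ this function is invariant under $q\mapsto 1/q$ if and only if $m=2$ or $d=2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a non-archimedean local field whose valuation ring $\Ocl$ has a residue field with $q$ elements.
For integers $d,m\ge2$, let $f$ be the random form
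\[
 f(X_1,\dots,X_m)=\sum_{|\alpha|=d}\xi_\alpha X^\alpha ,
\]
where the $\xi_\alpha$ are independent and Haar distributed in $\Ocl$.
Our subject is the random hypersurface $X_f=\{f=0\}\subseteq\Proj^{m-1}_K$.

When $m=2$, the scheme $X_f$ is almost surely the spectrum of an \'etale algebra of degree $d$.
Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG22} conjectured that over $\QQ_p$ the probability of each splitting type is a rational function of $p$, invariant under $p\mapsto 1/p$.
Shmueli \cite{Shm22} proved this, with an explicit formula, for the event that the algebra is an unramified field.
For tame types, rationality is due to Del Corso and Dvornicich \cite{DD00} and to Yin \cite{Yin22}, and the symmetry to G, Wei and Yin \cite{GWY22}.
The current version of \cite{GWY22} reports that a companion paper settles the wild types.

Much less is known when $m\ge3$.
The probability that $X_f(K)=\emptyset$ was computed for quadrics by Bhargava, Cremona, Fisher, Jones and Keating \cite{BCFJK16}, for plane cubics by Bhargava, Cremona and Fisher \cite{BCF16}, and for all cubic hypersurfaces by Beneish and Keyes \cite{BK24}.
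These papers reduce the form repeatedly and obtain a system of recursions, which in \cite{BK24} is solved by computer.
Each answer is a rational function of $q$.
The functions for quadrics are symmetric under $q\mapsto1/q$, but those for plane cubics and cubic surfaces are not.

We treat all prime degrees and all dimensions at once.
The \emph{index} $\ind(X_f)$ is the greatest common divisor of the degrees of the closed points of $X_f$.
It divides $d$, and it equals $1$ exactly when $X_f$ has a zero-cycle of degree one.
Assume from now on that $d$ is prime, and consider the event $\ind(X_f)=d$.
For $m=2$ it says that the random algebra is a field.
For $d=2,3$ and $K$ a $p$-adic field it says that $X_f(K)=\emptyset$, by theorems of Springer \cite{Spr52} and Coray \cite{Cor76}.

\begin{theorem}\label{main-thm}
Let $d$ be a prime and let $m\ge2$.
Let $R_{d,m}\in\QQ(t)$ be the function given in \eqref{eq:R-def} below.
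For every non-archimedean local field $K$, of any characteristic and residue characteristic,
\begin{equation}\label{eq:main}
 \Pr\bigl(\ind(X_f)=d\bigr)=R_{d,m}(q).
\end{equation}
This function is zero for $m>d^2$.
For $m\le d^2$, with $b$ and $\delta$ as in \eqref{eq:b-delta},
\begin{gather}
 R_{d,m}(t)\sim d^{-b}\,t^{-\delta}\quad\text{as }t\to\infty,\qquad\text{and}\label{eq:asymptotic}\\
 R_{d,m}(t^{-1})=R_{d,m}(t)\quad\text{if and only if}\quad m=2\text{ or }d=2.\label{eq:symmetry}
\end{gather}
\end{theorem}

The formula for $R_{d,m}$ involves no recursion.
A \emph{type} is a tuple $\mu=(m_0,\dots,m_{d-1})$ of non-negative integers with sum $m$.
Its \emph{weight vector} $w\in\ZZ^m$ is the non-decreasing vector having $m_i$ entries equal to $i$.
Put
\[
 N_r=\binom{r+d-1}{d},\qquad s=\binom{m+d-1}{d-1},\qquad E(\mu)=\sum_{|\alpha|=d}\Bigl\lceil\frac{\alpha\cdot w}{d}\Bigr\rceil .
\]
Let $\kappa_0(t)=1$, $\kappa_1(t)=1-t^{-1}$ and
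\[
 \kappa_r(t)=\frac{t-1}{d\,t^{N_r}}\prod_{j=1}^{r-1}(t^d-t^j)\quad(r\ge2),\qquad
 Z(t)=\prod_{j=0}^{m-1}\frac1{1-t^{j-s}} .
\]
Writing $\gauss{m}{\mu}{t}$ for the Gaussian multinomial coefficient, we set
\begin{equation}\label{eq:R-def}
 R_{d,m}(t)=\sum_\mu R_\mu(t),\qquad
 R_\mu(t)=Z(t)\,\gauss{m}{\mu}{t}\,t^{-E(\mu)}\prod_{i=0}^{d-1}\kappa_{m_i}(t).
\end{equation}
Since $\kappa_r=0$ for $r>d$, only the types with all $m_i\le d$ contribute. We call them \emph{admissible}.

To state the exponents, put $c_0=0$ and $c_r=N_r-1-d(r-1)$ for $r\ge1$, and let
\[
 D(\mu)=\sum_{i<j}m_im_j,\qquad \delta(\mu)=E(\mu)-D(\mu)+\sum_i c_{m_i},\qquad b(\mu)=\#\{i:m_i\ge2\}.
\]
For $m\le d^2$ let $\mu^\flat$ be the admissible type of the form $(d,\dots,d,r,0,\dots,0)$. Then
\begin{equation}\label{eq:b-delta}
 b=b(\mu^\flat),\qquad \delta=\delta(\mu^\flat).
\end{equation}
For $d=3$ and $m=3,\dots,9$ this gives $\delta=3,10,22,43,78,129,201$, which are the exponents found in \cite{BCF16} and \cite{BK24}.
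For $d=5$, plane quintics, quintic surfaces and quintic threefolds have index $5$ with probabilities asymptotic to $\frac15q^{-10}$, $\frac15q^{-40}$ and $\frac15q^{-105}$.

Because \eqref{eq:main} holds at every prime, it gives an exact density over $\QQ$.

\begin{cor}\label{global}
Let $d$ be an odd prime and let $m\ge3$.
Order the forms of degree $d$ in $\ZZ[X_1,\dots,X_m]$ by the largest absolute value of a coefficient.
The forms whose hypersurface has a zero-cycle of degree one over every completion of $\QQ$ have density $\prod_p\bigl(1-R_{d,m}(p)\bigr)$.
\end{cor}

The proof starts from the fact that $|f|^{1/d}$ is a norm on $K^m$ when $\ind(X_f)=d$.
This idea is classical for quadratic forms, and for cubic forms it goes back to Springer \cite{Spr55}.
That a hypersurface of prime degree $d$ in more than $d^2$ variables over a $p$-adic field has index one is due to Kato and Kuzumaki \cite{KK86}.
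Our main step is to describe exactly the set of forms that give a prescribed norm, and then to sum the volumes of these sets over all norms.
The sum factors as the zeta function of the lattice $\Ocl^m$ times a finite sum over flags.

The method does not treat composite degrees (see Remark~\ref{composite}).
Also, for $d\ge5$ we obtain the probability of having no zero-cycle of degree one, which is only a lower bound for the probability that $X_f(K)=\emptyset$.

\section{Notations and generalities}

We write $\pi$ for a uniformizer of $K$, $k$ for the residue field and $k_d$ for the extension of $k$ of degree $d$.
The valuation $v$ satisfies $v(\pi)=1$, and its unique extension to an algebraic extension of $K$ is also denoted by $v$.
We put $N=N_m$, the number of coefficients of $f$, so that $ms=dN$.

\subsection{Index}
A form of degree $d$ over a field is \emph{$d$-anisotropic} if it has no nontrivial zero over any finite extension of degree prime to $d$.
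This property is preserved by extensions of degree prime to $d$.

A line in $\Proj^{m-1}_K$ either lies in $X_f$ or meets it in a zero-cycle of degree $d$.
So the index is $1$ or $d$, and it is $d$ exactly when $f$ is $d$-anisotropic.

\subsection{Haar measure}
Let $\lambda$ be the Haar measure on the space of forms of degree $d$ over $K$ for which the forms with coefficients in $\Ocl$ have measure $1$.
For $g\in\GL_m(K)$, the determinant of $f\mapsto f\circ g$ is an algebraic character of $\GL_m$.
Evaluating at scalar matrices shows that it is $(\det g)^s$.
Hence for a Borel set $B$,
\begin{equation}\label{eq:jacobian}
 \lambda\{f:f\circ g\in B\}=|\det g|^{-s}\lambda(B),
\end{equation}
where $|\pi|=q^{-1}$.
If the lattice $\Lambda=g\Ocl^m$ contains $\Ocl^m$, then $|\det g|=[\Lambda:\Ocl^m]$.

Passing to dual lattices and counting Hermite normal forms gives the classical identity
\begin{equation}\label{eq:lattice-zeta}
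 \sum_{\Lambda\supseteq\Ocl^m}[\Lambda:\Ocl^m]^{-s}=\sum_{a_0,\dots,a_{m-1}\ge0}\ \prod_{j=0}^{m-1}q^{(j-s)a_j}=Z(q).
\end{equation}
The series converges because $s\ge m+1$.

\subsection{Norms}
We write norms additively. See \cite{GI63} for the general theory.

\begin{defn}
A \emph{norm} is a function $\nu\colon K^m\to\ZZ\cup\{\infty\}$, infinite only at $0$, such that
\[
 \nu(ax)=d\,v(a)+\nu(x),\qquad \nu(x+y)\ge\min\{\nu(x),\nu(y)\}
\]
for all $a\in K$ and $x,y\in K^m$.
We put $\Lambda_i(\nu)=\{x:\nu(x)\ge i\}$.
The \emph{type} of $\nu$ is $(m_0,\dots,m_{d-1})$, where $m_i=\dim_k\Lambda_i(\nu)/\Lambda_{i+1}(\nu)$.
\end{defn}

\begin{lem}\label{norms}
Let $\mu$ be a type with weight vector $w$.
\begin{enumerate}
\item If $\nu$ is a norm of type $\mu$, then $\Lambda_0(\nu)$ is a lattice, and it has a basis $e_1,\dots,e_m$ such that
\begin{equation}\label{eq:adapted}
 \nu\Bigl(\sum_jx_je_j\Bigr)=\min_j\bigl(d\,v(x_j)+w_j\bigr).
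\end{equation}
\item For each lattice $\Lambda$ there are exactly $\gauss{m}{\mu}{q}$ norms $\nu$ of type $\mu$ with $\Lambda_0(\nu)=\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be any norm.
Each $\Lambda_i=\Lambda_i(\nu)$ is an $\Ocl$-module which spans $K^m$, so it is open.
Thus $\nu$ is locally constant away from $0$, and it is bounded on the compact set $\Ocl^m\setminus\pi\Ocl^m$.
It follows that $\Lambda_i$ is bounded, so it is a lattice.

We have $\Lambda_{i+d}=\pi\Lambda_i$.
Hence $\sum m_i=m$, and $\nu$ is determined by $\Lambda_0$ together with the flag $(\Lambda_i/\pi\Lambda_0)_{0\le i\le d}$ in $\Lambda_0/\pi\Lambda_0$.
Lift a basis compatible with this flag. Then for $0\le i\le d$,
\[
 \Lambda_i=\bigoplus_{w_j<i}\pi\Ocl e_j\oplus\bigoplus_{w_j\ge i}\Ocl e_j ,
\]
which is \eqref{eq:adapted}.
Conversely, \eqref{eq:adapted} produces a norm from any flag in $\Lambda/\pi\Lambda$ whose successive quotients have dimensions $m_0,\dots,m_{d-1}$.
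The number of these flags is $\gauss{m}{\mu}{q}$.
\end{proof}

A basis satisfying \eqref{eq:adapted} is said to be \emph{adapted} to $\nu$.

\section{The inversion formula}

This section concerns only the rational functions $R_\mu$.
Fix a type $\mu$, and give the variable $X_j$ the weight $w_j$.
A monomial $X^\alpha$ of degree $d$ is \emph{pure} if all its variables have the same weight, and \emph{mixed} otherwise.
There are $P(\mu)=\sum_iN_{m_i}$ pure monomials, and they all satisfy $d\mid\alpha\cdot w$.
Let $M(\mu)$ be the number of mixed monomials with $d\mid\alpha\cdot w$, and put
\[
 h(\mu)=\sum_ic_{m_i}-M(\mu),\qquad \mu^*=(m_{d-1},\dots,m_0).
\]

\begin{prop}\label{inversion}
For every admissible type $\mu$ we have $h(\mu^*)=h(\mu)$ and
\[
 R_\mu(t^{-1})=t^{h(\mu)}R_{\mu^*}(t).
\]
\end{prop}
\begin{proof}
Up to order, the weights of $\mu^*$ are $d-1-w_j$.
This replaces $\alpha\cdot w$ by $d(d-1)-\alpha\cdot w$, so $M(\mu^*)=M(\mu)$ and $h(\mu^*)=h(\mu)$.
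The sum $\lceil a\rceil+\lceil d-1-a\rceil$ is $d-1$ for $a\in\ZZ$ and $d$ otherwise. Therefore
\begin{equation}\label{eq:E-dual}
 E(\mu)+E(\mu^*)=dN-P(\mu)-M(\mu).
\end{equation}
Directly from the definitions, for $0\le r\le d$,
\begin{gather*}
 Z(t^{-1})=(-1)^mt^{\binom m2-dN}Z(t),\qquad
 \gauss{m}{\mu}{t^{-1}}=t^{-D(\mu)}\gauss{m}{\mu}{t},\\
 \kappa_r(t^{-1})=(-1)^rt^{N_r+c_r-\binom r2}\kappa_r(t).
\end{gather*}
The signs cancel since $\sum m_i=m$.
So $R_\mu(t^{-1})/R_{\mu^*}(t)$ is the power of $t$ with exponent
\[
 \binom m2-dN-D(\mu)+P(\mu)+\sum_ic_{m_i}-\sum_i\binom{m_i}2+E(\mu)+E(\mu^*).
\]
By \eqref{eq:E-dual} and $\binom m2=D(\mu)+\sum_i\binom{m_i}2$, this exponent is $h(\mu)$.
\end{proof}

\subsection{The dominant type}
The next lemma identifies the largest term of $R_{d,m}$ near $t=\infty$ and near $t=0$.

\begin{lem}\label{dominant}
Let $m\le d^2$.
On the set of admissible types, each of the functions $\delta(\mu)$ and $\delta(\mu)-h(\mu)$ attains its minimum only at $\mu^\flat$.
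\end{lem}
\begin{proof}
Let $\mu\ne\mu^\flat$ be admissible. Then there are $i<j$ with $m_i<d$ and $m_j>0$.
Choose a variable $X$ of weight $j$ and lower its weight to $i$.
The new type is admissible, and it is enough to show that both functions strictly decrease.
Write $\Delta$ for the change in a quantity, and $[\,\cdot\,]$ for the indicator of a condition.
We have $\Delta D=m_j-1-m_i$.

Let $n(\mu)$ be the number of nonzero entries of $\mu$.
Since $c_r=N_r-dr+(d-1)$ for $r\ge1$,
\[
 \delta=(E+P)-D+(d-1)n-dm .
\]
A monomial $X^\alpha$ contributes $\lceil\alpha\cdot w/d\rceil+[X^\alpha\text{ is pure}]$ to $E+P$.
The ceiling never increases.
If the monomial becomes pure, then its ceiling falls from at least $i+1$ to $i$.
So no contribution increases.
The contribution of $X^d$ falls by $j-i\ge1$.
If $m_j\ge2$ and $Y$ is another variable of weight $j$, then the $d-1$ monomials $X^aY^{d-a}$ with $0<a<d$ cease to be pure.
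Hence $\Delta(E+P)\le-1-(d-1)[m_j\ge2]$.
As $\Delta n=[m_i=0]-[m_j=1]$, we get
\[
 \Delta\delta\le m_i+(d-1)[m_i=0]-(d-1)-m_j\le-m_j<0 .
\]

Next, $\delta-h=(E+M)-D$.
A monomial contributes $\lfloor\alpha\cdot w/d\rfloor+1-[X^\alpha\text{ is pure}]$ to $E+M$.
The floor never increases.
If the monomial ceases to be pure, then its floor falls from $j$ to at most $j-1$.
So again no contribution increases.
The contribution of $X^d$ falls, and so do those of the $m_i$ monomials $X^{d-1}Y$ with $Y$ of original weight $i$, which become pure.
Hence $\Delta(E+M)\le-1-m_i$, and $\Delta(\delta-h)\le-m_j<0$.
\end{proof}

\subsection{The exponent of the dominant type}

\begin{lem}\label{h-nonzero}
Let $d\ge3$. Then $h(\mu^\flat)>0$ for $3\le m\le2d$, and $h(\mu^\flat)<0$ for $2d<m\le d^2$.
\end{lem}
\begin{proof}
We have $c_0=c_1=c_2=0$ and
\begin{equation}\label{eq:c-step}
 c_{r+1}-c_r=\binom{r+d-1}{d-1}-d\qquad(r\ge1),
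\end{equation}
so $c_r>0$ for $r\ge3$.
If $3\le m\le2d$, then all weights are $0$ or $1$, and a mixed monomial has $0<\alpha\cdot w<d$.
Thus $M(\mu^\flat)=0$, and $h(\mu^\flat)\ge c_{m_0}>0$.

Put $B=\binom{2d-2}{d-1}$, and let $m=2d+1$, so that $\mu^\flat=(d,d,1,0,\dots,0)$.
A mixed monomial with $d\mid\alpha\cdot w$ has $\alpha\cdot w=d$.
It therefore has the same degree $a\ge1$ in the variables of weight $0$ as in the variable of weight $2$. So
\[
 M(\mu^\flat)=\sum_{1\le a\le d/2}\binom{d+a-1}{a}\binom{2d-2a-1}{d-2a}.
\]
The term $a=1$ equals $dB/2$, while $\sum_ic_{m_i}=2c_d<2N_d<4B$.
This gives $h(\mu^\flat)<0$ for $d\ge11$.
For $d=3,5,7$ the pairs $(M(\mu^\flat),2c_d)$ are $(9,6)$, $(250,210)$ and $(6174,3346)$, so the same holds.

Finally, pass from $m$ to $m+1$, where $2d<m<d^2$.
The new variable $X$ has some weight $a\ge2$, and there are $d$ variables of each of the weights $a-1$ and $a-2$.
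By \eqref{eq:c-step}, the sum $\sum_ic_{m_i}$ grows by at most $B$.
Consider the monomials $XYW$, where $Y$ is a variable of weight $a-2$ and $W$ is a monomial of degree $d-2$ in the variables of weight $a-1$.
They are mixed, their weight is $d(a-1)$, and their number is $d\binom{2d-3}{d-2}=dB/2>B$.
Hence $h(\mu^\flat)$ decreases, and the lemma follows by induction.
\end{proof}

\section{The norm of \texorpdfstring{$f$}{f}}

In this section $f$ is an arbitrary form of degree $d$ in $m$ variables over $K$, and $\nu_f(x)=v(f(x))$.
We classify the $d$-anisotropic forms according to $\nu_f$.

\begin{prop}\label{structure}
If $f$ is $d$-anisotropic, then $\nu_f$ is a norm.
Conversely, let $\nu$ be a norm of type $\mu$ with adapted basis $e_1,\dots,e_m$, and write
\[
 f\Bigl(\sum_jX_je_j\Bigr)=\sum_\alpha a_\alpha X^\alpha .
\]
Then $f$ is $d$-anisotropic with $\nu_f=\nu$ if and only if the following two conditions hold.
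\begin{enumerate}
\item[(i)] $v(a_\alpha)\ge\alpha\cdot w/d$ for every $\alpha$.
\item[(ii)] For every $i$ with $m_i>0$, the form
\[
 \bar f_i=\pi^{-i}f\Bigl(\sum_{w_j=i}X_je_j\Bigr)\bmod\pi
\]
in $m_i$ variables is $d$-anisotropic over $k$.
\end{enumerate}
\end{prop}

Condition (ii) involves only the pure monomials.
The coefficients of the mixed monomials are subject to (i) alone, and this is what makes the volume computable.

We first count the forms allowed in (ii).

\begin{lem}\label{finite-field}
A form $g$ of degree $d$ in $r\ge1$ variables over $k$ is $d$-anisotropic if and only if
\[
 g=N_{k_d/k}(b_1X_1+\dots+b_rX_r)
\]
with $b_1,\dots,b_r\in k_d$ linearly independent over $k$.
The proportion of such forms is $\kappa_r(q)$.
\end{lem}
\begin{proof}
The case $r=1$ follows from the surjectivity of $N_{k_d/k}$, so let $r\ge2$.
If $[k':k]$ is prime to $d$, then $k_d\otimes_kk'$ is a field in which independent elements $b_j$ stay independent over $k'$.
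So the displayed forms are $d$-anisotropic.

Now let $g$ be $d$-anisotropic.
Let $\tilde k$ be the union of the extensions of $k$ of degree prime to $d$, so $\Gal(\bar k/\tilde k)\cong\ZZ_d$.
Take an irreducible factor $g_1$ of $g$ over $\tilde k$.
Its factors over $\bar k$ form one Galois orbit, whose size is a power of $d$ and at most $d$.

Suppose that the size is $1$.
Then $g_1=0$ is a geometrically irreducible projective variety over a finite subfield of $\tilde k$.
By the Lang--Weil estimate \cite{LW54}, such a variety has points over every sufficiently large finite extension of that field.
So it has a point over $\tilde k$, which is a contradiction.

Therefore $g$ defines $d$ distinct hyperplanes over $\bar k$, and $\Gal(\bar k/k)$ permutes them transitively.
Each is defined over $k_d$, so $g=c\,N_{k_d/k}(\ell)$ for a linear form $\ell$ over $k_d$ and some $c\in k^\times$.
The constant is a norm and can be absorbed in $\ell$.
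The coefficients of $\ell$ are independent because $g$ has no nontrivial zero over $k$.

There are $\prod_{j=1}^{r-1}(q^d-q^j)$ hyperplanes over $k_d$ with $k$-independent coefficients.
None is defined over $k$, so they fall into Galois orbits of size $d$.
Each orbit corresponds to $q-1$ forms.
Dividing by $q^{N_r}$ gives $\kappa_r(q)$.
\end{proof}

\begin{lem}\label{ultrametric}
Let $f$ be $d$-anisotropic and let $L/K$ have degree prime to $d$. Then for $x,y\in L^m$,
\[
 v(f(x+y))\ge\min\{v(f(x)),v(f(y))\}.
\]
\end{lem}
\begin{proof}
If $x$ and $y$ are linearly dependent, this follows from homogeneity.
Otherwise consider $f(x+Ty)\in L[T]$, which has leading coefficient $f(y)\ne0$ and constant term $f(x)\ne0$.
An irreducible factor of degree less than $d$ would give a nontrivial zero of $f$ over an extension of degree prime to $d$.
So the polynomial is irreducible.
As $L$ is complete, all its roots have the same valuation, namely $(v(f(x))-v(f(y)))/d$.
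Hence the coefficient of $T^a$ has valuation at least $\frac{d-a}{d}v(f(x))+\frac adv(f(y))$.
Now put $T=1$.
\end{proof}

\begin{lem}\label{no-cancellation}
Assume that $f$ satisfies condition \textup{(i)} of Proposition~\ref{structure}.
Let $L/K$ be a finite extension whose ramification index $e$ is prime to $d$, and suppose that no $\bar f_i$ has a nontrivial zero over the residue field of $L$.
Then for all $x_1,\dots,x_m\in L$,
\[
 v\Bigl(f\Bigl(\sum_jx_je_j\Bigr)\Bigr)=\min_j\bigl(d\,v(x_j)+w_j\bigr).
\]
\end{lem}
\begin{proof}
We may assume that the $x_j$ are not all zero.
If the minimum is attained at both $j$ and $l$, then $e(w_j-w_l)\in d\ZZ$, so $w_j=w_l$.
Let $i$ be this common weight.
After scaling the vector, we may assume that the minimum equals $i$.
Then the $x_j$ of weight $i$ are integral and one of them is a unit, while $v(x_j)>(i-w_j)/d$ whenever $w_j\ne i$.

If $X^\alpha$ contains a variable whose weight is not $i$, then (i) gives
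\[
 v(a_\alpha x^\alpha)>\frac{\alpha\cdot w}d+\sum_j\alpha_j\frac{i-w_j}d=i .
\]
So $\pi^{-i}f(\sum x_je_j)$ is integral, and its reduction is the value of $\bar f_i$ at a nonzero vector.
This value is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
The first assertion is Lemma~\ref{ultrametric} with $L=K$.

Suppose that (i) and (ii) hold, and let $L/K$ have degree prime to $d$.
Its ramification index and residue degree are prime to $d$, so Lemma~\ref{no-cancellation} applies.
It shows that $f$ has no nontrivial zero over $L$.
For $L=K$ it shows that $\nu_f=\nu$.

Suppose now that $f$ is $d$-anisotropic and $\nu_f=\nu$. In particular $v(f(e_j))=w_j$.
To prove (i), let $n$ be prime to $d$ and let $\gamma\in\frac1n\ZZ^m$.
Choose an unramified extension of $K$ of degree prime to $d$ whose residue field has more than $d$ elements.
Let $L$ be obtained from it by adjoining an $n$-th root of $\pi$, so $[L:K]$ is prime to $d$.

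A nonzero polynomial of degree $d$ does not vanish identically on the residue field of $L$.
After rescaling the variables, this gives $x_1,\dots,x_m\in L$ with $v(x_j)\ge\gamma_j$ and
\[
 v\Bigl(\sum_\alpha a_\alpha x^\alpha\Bigr)=\min_\alpha\bigl(v(a_\alpha)+\alpha\cdot\gamma\bigr).
\]
By Lemma~\ref{ultrametric} the left side is at least $\min_jv(f(x_je_j))$. Thus, for every $\alpha$,
\[
 v(a_\alpha)+\alpha\cdot\gamma\ge\min_j(d\gamma_j+w_j).
\]
The rational numbers with denominator prime to $d$ are dense in $\mathbb R$.
Letting $\gamma$ tend to $-w/d$ gives (i).

To prove (ii), suppose that $\bar f_i$ has a nontrivial zero over an extension of $k$ of degree prime to $d$.
Let $L/K$ be the corresponding unramified extension.
Lift the zero to $x=\sum_{w_j=i}x_je_j$, where the $x_j\in\Ocl_L$ are not all divisible by $\pi$.
Then $v(f(x))>i$.

Let $(\omega_a)$ be an $\Ocl$-basis of $\Ocl_L$.
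Its dual basis $(\omega_a^\vee)$ for the trace lies in $\Ocl_L$, because $L/K$ is unramified.
We have
\[
 x=\sum_a\omega_ay_a,\qquad y_a=\sum_{\sigma\in\Gal(L/K)}\sigma(\omega_a^\vee x)\in\bigoplus_{w_j=i}\Ocl e_j .
\]
The function $v\circ f$ on $L^m$ is Galois invariant, so Lemma~\ref{ultrametric} gives $\nu(y_a)=v(f(y_a))>i$.
By \eqref{eq:adapted}, all coordinates of each $y_a$ are divisible by $\pi$.
Then so are all the $x_j$, which is a contradiction.
\end{proof}

\begin{rem}\label{composite}
The first assertion of Proposition~\ref{structure} fails in composite degree.
Let $g$ be a binary quadratic form over $\Ocl$ which is irreducible modulo $\pi$, and let $f=g(X,Y)\,g(X,\pi^2Y)$.
This quartic has no nontrivial zero over any extension of odd degree.
However, $v\circ f$ vanishes at $(1,0)$ and at $(0,\pi^{-1})$, and it equals $-2$ at their sum.
\end{rem}

\section{Main Proof}

We return to the random form $f$.
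The following lemma gives the joint law of the type of $\nu_f$ and the lattice $\Lambda_0(\nu_f)$.
In particular, these are independent given that $\ind(X_f)=d$.

\begin{lem}\label{joint-law}
Let $\mu$ be a type, and let $A_\mu$ be the event that $\ind(X_f)=d$ and $\nu_f$ has type $\mu$.
For a lattice $\Lambda\supseteq\Ocl^m$,
\[
 \Pr\bigl(A_\mu\text{ and }\Lambda_0(\nu_f)=\Lambda\bigr)=[\Lambda:\Ocl^m]^{-s}\,\gauss{m}{\mu}{q}\,q^{-E(\mu)}\prod_i\kappa_{m_i}(q).
\]
For every other lattice this probability is zero. Consequently $\Pr(A_\mu)=R_\mu(q)$.
\end{lem}
\begin{proof}
A form with coefficients in $\Ocl$ takes integral values on $\Ocl^m$, so only lattices containing $\Ocl^m$ occur.
Fix such a lattice $\Lambda$ and a norm $\nu$ of type $\mu$ with $\Lambda_0(\nu)=\Lambda$.
Let $g$ be the matrix whose columns are an adapted basis.
Let $B$ be the set of forms $\sum a_\alpha X^\alpha$ satisfying conditions (i) and (ii).
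By Proposition~\ref{structure}, the set of all $d$-anisotropic forms over $K$ with norm $\nu$ is
\[
 S_\nu=\{f:f\circ g\in B\}.
\]

The forms in $B$ have integral coefficients, since $w_j\ge0$.
The matrix $g^{-1}$ is integral, since $\Lambda\supseteq\Ocl^m$.
So every form in $S_\nu$ has coefficients in $\Ocl$, and $\Pr(f\in S_\nu)=\lambda(S_\nu)$.

Condition (i) defines a set of measure $q^{-E(\mu)}$.
On this set the coefficients of the pure monomials in the variables of weight $i$ are independent and uniform in $\pi^i\Ocl$.
So the forms $\bar f_i$ are independent and uniformly distributed.
By Lemma~\ref{finite-field} and \eqref{eq:jacobian},
\[
 \lambda(S_\nu)=[\Lambda:\Ocl^m]^{-s}\,q^{-E(\mu)}\prod_i\kappa_{m_i}(q).
\]
The sets $S_\nu$ are disjoint, so Lemma~\ref{norms} gives the first formula.
Summing it over $\Lambda$ by \eqref{eq:lattice-zeta} gives $\Pr(A_\mu)=R_\mu(q)$.
\end{proof}

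The three statements of Theorem~\ref{main-thm} now follow in turn.

\begin{proof}[Proof of \eqref{eq:main}]
By Proposition~\ref{structure}, the event $\ind(X_f)=d$ is the disjoint union of the events $A_\mu$.
So \eqref{eq:main} follows from Lemma~\ref{joint-law}.
If $m>d^2$, then no type is admissible and $R_{d,m}=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:asymptotic}]
As $t\to\infty$ we have $Z(t)\to1$, $\kappa_1(t)\to1$, $\gauss{m}{\mu}{t}\sim t^{D(\mu)}$, and $\kappa_r(t)\sim d^{-1}t^{-c_r}$ for $2\le r\le d$.
So for admissible $\mu$,
\begin{equation}\label{eq:term-size}
 R_\mu(t)\sim d^{-b(\mu)}t^{-\delta(\mu)} .
\end{equation}
By Lemma~\ref{dominant}, the term of $\mu^\flat$ has larger order than every other term.
\end{proof}

\begin{proof}[Proof of \eqref{eq:symmetry}]
The map $\mu\mapsto\mu^*$ permutes the admissible types, so Proposition~\ref{inversion} gives
\begin{equation}\label{eq:R-inverse}
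 R_{d,m}(t^{-1})=\sum_{\mu\text{ admissible}}t^{h(\mu)}R_\mu(t).
\end{equation}

Assume that $m=2$ or $d=2$, and let $\mu$ be admissible.
Then all $m_i\le2$, so all $c_{m_i}$ vanish.
Also, at most two weights $i<j$ occur.
A mixed monomial has $\alpha\cdot w\equiv a(j-i)\pmod d$ for some $0<a<d$, so $M(\mu)=0$.
Thus $h(\mu)=0$, and \eqref{eq:R-inverse} gives the symmetry.

Assume instead that $d\ge3$ and $3\le m\le d^2$.
By \eqref{eq:term-size} and Lemma~\ref{dominant}, the term of $\mu^\flat$ also dominates the right side of \eqref{eq:R-inverse} as $t\to\infty$.
Hence
\[
 R_{d,m}(t^{-1})/R_{d,m}(t)\sim t^{h(\mu^\flat)} ,
\]
and the exponent is nonzero by Lemma~\ref{h-nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
We use the following form of Ekedahl's sieve \cite[Lemmas 20 and 21]{PS99}.
For each prime $p$ let $U_p\subseteq\ZZ_p^N$ have boundary of measure zero.
Suppose that two integral polynomials, coprime over $\QQ$, both vanish modulo $p$ on $U_p$ for all large $p$.
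Then the points of $\ZZ^N$ lying in no $U_p$ have density $\prod_p(1-\lambda(U_p))$.

Let $U_p$ be the set of forms over $\ZZ_p$ of index $d$.
It is a union of sets $S_\nu$, so it is open.
If $X_f$ is smooth and has a point over a finite extension $L/\QQ_p$, then by the implicit function theorem so do all nearby hypersurfaces.
So the boundary of $U_p$ consists of singular forms, and it has measure zero.

If $f\in U_p$, then in an adapted basis $f$ reduces modulo $p$ to $\bar f_0$, or to $0$ when $m_0=0$.
The standard basis vectors are integral combinations of the adapted ones.
By Lemma~\ref{finite-field}, $f\bmod p$ is therefore zero or a product of linear forms over $\bar\FF_p$.
These forms are the points of the affine cone over the image of $(\Proj^{m-1}_\ZZ)^d\to\Proj_\ZZ^{N-1}$.
This cone is closed, and over $\QQ$ it has codimension $N-1-d(m-1)=c_m\ge c_3=\binom d2\ge3$.
So its ideal contains two polynomials which are coprime over $\QQ$.

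The sieve applies, and $\lambda(U_p)=R_{d,m}(p)$ by \eqref{eq:main}.
There is no condition at the real place, because $d$ is odd.
\end{proof}

We finish with two cases in which the individual terms $R_\mu$ have an arithmetic meaning.

\begin{rem}
Let $m=2$.
If $w=(i,i)$, then $\pi^{-i}f$ has irreducible reduction in an adapted basis, so $f$ defines the unramified field of degree $d$.
Here $E(\mu)=(d+1)i$ and $s=\binom{d+1}2$.
Summing over $i$ gives the probability
\[
 \frac{(q-1)(q^{d-1}-1)(q^s+1)}{d\,(q^{d+1}-1)(q^{s-1}-1)},
\]
which is the formula of \cite{Shm22} in prime degree.

If $w=(i,j)$ with $i<j$, then the roots of $f(e_1+Te_2)$ have valuation $(i-j)/d$, so the field is totally ramified.
The totally ramified fields therefore have probability
\[
 Z(q)\,(q+1)(1-q^{-1})^2\sum_{0\le i<j<d}q^{-((d+1)(i+j)+d-1)/2},
\]
whether or not $d$ is the residue characteristic.
\end{rem}

\begin{rem}
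The hypersurface $X_f$ has no point over any finite extension with ramification index prime to $d$ exactly when $A_\mu$ holds for a type with all $m_i\le1$.
Indeed, for such a type Lemma~\ref{no-cancellation} applies to all these extensions.
If some $m_i\ge2$, then $\bar f_i$ has a simple linear factor over $k_d$, and Hensel's lemma gives a point over an unramified extension.

For $m=d$ the only such type is $(1,\dots,1)$, so the probability is the single product
\[
 Z(q)\,q^{-d-E(1,\dots,1)}\prod_{j=1}^d(q^j-1).
\]
For $d=3$ we have $E(1,1,1)=13$.
This recovers the probability, found in \cite{BCF16}, that a plane cubic has no point over the maximal unramified extension of $\QQ_p$.
\end{rem}

\end{document}
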